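# Tight closure of powers of the variables on hypersurfaces of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner proved that $(x^a,y^a,z^a)^*=(x^a,y^a,z^a)+R_{\ge 3a/2}$ on smooth plane curves of degree at least $3a-1$ in characteristic zero. We extend this formula to hypersurfaces of every dimension and to arbitrary exponents. We treat generic hypersurfaces in characteristic $p$ and, away from one critical degree, Fermat hypersurfaces. We also show that a generic hypersurface of degree at least $3^{n-1}$ in $n$ variables attains the Buchweitz–Chen lower bound for the Hilbert–Kunz multiplicity in every positive characteristic. Finally, we determine the optimal degree threshold in Brenner's original theorem.

## 1. Introduction

Let $S=K[x_1,\dots,x_n]$ with $n\ge3$, and let $\mathfrak m=(x_1,\dots,x_n)$. Let $F$ be a form of degree $\delta\ge2$ defining a smooth projective hypersurface, and put $R=S/(F)$. For positive integers $a_1,\dots,a_n$ put
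$$J=(x_1^{a_1},\dots,x_n^{a_n})\subset S,\qquad I=JR,\qquad s=\sum a_i,\qquad c=\min\{s/2,\ s-\max_i a_i\}.$$
If all $a_i$ equal $a$, then $c=na/2$. We study the formula
$$I^*=I+R_{\ge c}. \tag{$*$}$$

### Previous results

*All smooth plane curves.* Let $n=3$ and $a_i=a$. Brenner [B1, Cor. 6.3] proved $(*)$ for solid closure in characteristic zero when $\delta\ge 3a-1$. He also proved it in degrees other than $3a/2$ for $p\gg0$, without an effective bound on $p$ for the exclusion [B1, Cor. 6.5].

The best later bound I know comes from Feyzbakhsh's restriction theorem [F, Thm. 1.1]. Applied to the syzygy bundle of $x^a,y^a,z^a$ over $\mathbb C$, it gives semistability, and hence $(*)$, for $\delta\ge2a$.

*Generic plane curves.* Strong semistability of this bundle, which implies $R_{\ge c}\subset I^*$ in characteristic $p$, is known for $a=1$ [BC], for even $\delta$ with $p\nmid\delta$ and $\delta\nmid a$ [BS], and under the degree hypotheses of Langer's restriction theorem [L].

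*Higher dimension.* The tight closure of a parameter ideal is described for $p\gg0$ by Hara's strong vanishing theorem [H]. For other ideals there are particular memberships [S] and inclusion bounds [B2, BF]. For instance, for $n$ very general forms of degree $a$ in any standard graded ring of dimension $n-1$, the bound of [BF] is at best $\lfloor n(a+1)/2\rfloor-1$. I know of no earlier version of $(*)$ for general exponents when $n\ge4$.

*Hilbert–Kunz multiplicity.* Buchweitz and Chen, following an observation of Monsky, proved in [BC] that
$$e_{HK}(R)\ge\delta\beta_n,\qquad \beta_n=\frac1{(n-1)!}\sum_i(-1)^i\binom ni\Big(\frac n2-i\Big)_+^{n-1},$$
where $u_+=\max(u,0)$. They showed that this bound is attained for $n=3$ and $n=4$.

### New results

In characteristic $p$, call $F=\sum t_\alpha x^\alpha$ *generic* if its coefficients $t_\alpha\in K$, $|\alpha|=\delta$, are algebraically independent over $\mathbb F_p$. Such a form is smooth. Over an uncountable algebraically closed field, a very general form is generic.

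Let $\Sigma_n$ be the set of nonempty sums of products of $n-2$ integers that are each at least $2$. Then $\Sigma_3=\{2,3,\dots\}$, and the least element of $\Sigma_n$ is $2^{n-2}$. Moreover, **$\Sigma_n$ contains every $\delta\ge3^{n-1}$**. Indeed, such a $\delta$ equals $2\delta'$ or $2\delta'+3^{n-2}$ with $\delta'\ge3^{n-2}$, and induction on $n$ applies.

**Theorem A.** *Let $p$ be any prime, let $F$ be generic of degree $\delta\in\Sigma_n$, and let $a_1,\dots,a_n$ be arbitrary.*

1. *We have $R_{\ge c}\subset I^*$, and $R_m\subset I$ for $m>s/2+\delta-n$.*
2. *The equality $I^*=I+R_{\ge c}$ holds in each of the following cases.*
   - *(a) $K$ is separable over $\mathbb F_p(t_\alpha)$, for example equal to it, and either $p$ is odd, or $c\in\mathbb Z$, or $\delta\ge s$.*
   - *(b) $K$ is arbitrary and $p>2n\delta$.*
   - *(c) $K$ and $p$ are arbitrary and $\delta\ge a_1\cdots a_n\cdot\max(3^{n-1},s)$.*
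3. *The Hilbert–Kunz multiplicity of $I$ is*
$$e_{HK}(I)=\frac{\delta}{(n-1)!}\sum_{U\subset\{1,\dots,n\}}(-1)^{|U|}\Big(\frac s2-\sum_{i\in U}a_i\Big)_+^{n-1}.$$
*In particular, $e_{HK}(R)=\delta\beta_n$.*

Thus in odd characteristic a single hypersurface ring of degree $2^{n-2}$ satisfies $(*)$ for all exponents at once. For example, in that ring
$$(x_1^2,\dots,x_n^2)^*=(x_1^2,\dots,x_n^2,\ x_1\cdots x_n).$$

The next theorem gives explicit hypersurfaces and covers characteristic zero, where tight closure is defined by reduction modulo $p$.

**Theorem B.** *Let $F=x_1^\delta+\dots+x_n^\delta$ with $\delta>s/2$. Suppose that $K$ has characteristic zero or characteristic $p>4n\delta$. Then $(*)$ holds in every degree other than $s/2$. In particular, $(*)$ holds if $s$ is odd.*

The exception is necessary, and for the same reason Theorem A cannot hold for every smooth $F$. On the Fermat curve of degree $7$, the element $x^3y^3$ lies in $(x^4,y^4,z^4)^*$ for $p\equiv3\pmod 7$, but not for $p\equiv2\pmod7$ [BK].

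In the last theorem, as in [B1], $I^*$ denotes solid closure in characteristic zero.

**Theorem C.** *Let $K$ be algebraically closed, $n=3$, and $a_i=a\ge2$. Put $\delta_0=2a$ for even $a$, and $\delta_0=2a-1$ for odd $a$.*

1. *In characteristic zero, $(*)$ holds for every smooth $F$ of degree $\delta\ge\delta_0$.*
2. *In characteristic zero, for every $\delta$ with $a\le\delta<\delta_0$, it fails for some smooth $F$ of degree $\delta$.*
3. *If $\delta\ge\delta_0$ and $p>15\delta$, it holds for every smooth $F$ in every degree other than $3a/2$.*

The range $\delta\ge2a$ of Theorem C(1) also follows from [F]. The main contribution is Theorem A for $n\ge4$, including the attainment of the Buchweitz–Chen bound for $n\ge5$. I do not claim that the degree bounds in Theorem A are optimal.

The proof of Theorem A has two steps. First we compose generic plane curves, viewed as correspondences, to obtain a form that has nearly maximal rank on *every* monomial complete intersection. This replaces the weak Lefschetz property, which often fails in characteristic $p$ [KMRR]. Then we use derivations to turn the rank statement into an exclusion theorem for tight closure.

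**Notation.** The letter $q$ denotes a power of $p$. For a graded module $M$ of finite length, $\operatorname{top}M$ is its largest nonzero degree.

## 2. Generic plane curves

The following lemma is close to the results of [BC, BS, L]. We need it for all primes and all exponents, so we give a proof. It is a Grauert–Mülich argument with Frobenius descent, an idea due to Ein [E] and also used by Langer.

**Lemma 2.1.** *Let $G\in K[x,y,z]$ be generic of degree $d\ge2$. For all $b_1,b_2,b_3\ge1$,*
$$\operatorname{top}K[x,y,z]/(G,x^{b_1},y^{b_2},z^{b_3})\le\frac{b_1+b_2+b_3}2+d-3 .$$

*Proof.* Put $b=b_1+b_2+b_3$. If, say, $b_1>b/2$, use the complete intersection $(G,y^{b_2},z^{b_3})$, whose quotient has top degree $b_2+b_3+d-3$. So assume that all $b_i\le b/2$.

The assertion is insensitive to field extension. We may therefore take $k=\overline{\mathbb F}_p$, $K=k(t_1,\dots,t_D)$ and $G=\sum t_iu_i$, where $u_1=z^d,u_2,\dots,u_D$ are the monomials of degree $d$. On $\mathbb P=\mathbb P^2_k$ define the rank two bundle $E$ by
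$$0\to E\to\bigoplus\mathcal O(-b_i)\xrightarrow{(x^{b_1},y^{b_2},z^{b_3})}\mathcal O\to0 .$$
Then $\det E=\mathcal O(-b)$. The sections of the twists of $E$ are generated by the Koszul syzygies, so $H^0(\mathbb P,E(m))=0$ for $m<b/2$.

Let $C=V(G)$. It suffices to prove
$$H^0(C,E(m))=0\qquad\text{for }m<b/2. \tag{1}$$
Indeed, the degree $m$ part of the ring in the lemma embeds in $H^1(C,E(m))$, which is dual to $H^0(C,E(b+d-3-m))$.

For each $q\ge1$ let
$$X_q=\Big\{\sum t_iu_i^q=0\Big\}\subset\mathbb P\times\mathbb A^D .$$
This is a vector bundle over $\mathbb P$, with function field $k(\mathbb P)(t_2,\dots,t_D)$. Its generic fibre $C_q$ over $\mathbb A^D$ is therefore a regular integral plane curve over $K$ of degree $qd$, and $\operatorname{Pic}C_q$ is generated by $\mathcal O(1)$. We have $C_1=C$. The substitution $t_i\mapsto t_i^q$ defines a morphism $\varphi_q:C_1\to C_q$ over $\mathbb P$. The sheaf $\Omega=\Omega_{X_q/\mathbb P}|_{C_q}$ has the presentation
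$$0\to\mathcal O_{C_q}(-qd)\xrightarrow{(u_i^q)}\mathcal O_{C_q}^D\to\Omega\to0. \tag{2}$$

Suppose that (1) fails. Saturating a section gives a line subbundle $L\cong\mathcal O_C(-m)$ of $E|_C$ with $\gamma:=b-2m>0$. In a suitable basis of $E$ over $k(\mathbb P)$, the generic fibre of $L$ is spanned by $(1,\psi)$, where $\psi\in k(\mathbb P)(t_2,\dots,t_D)$.

If $\psi\in k(\mathbb P)$, it defines a saturated invertible subsheaf of $E$ on $\mathbb P$. This is a subbundle outside finitely many $k$-points, none of which lies on $C$. It thus restricts to $L$ and is isomorphic to $\mathcal O(-m)$. This contradicts $H^0(\mathbb P,E(m))=0$.

Hence there is a largest $q$ with $\psi\in k(\mathbb P)(t_2^q,\dots,t_D^q)$. Write $\psi=\varphi_q^*\psi'$. By maximality, the differential of $\psi'$ relative to $k(\mathbb P)$ is nonzero. Since $C_q$ is a regular curve, $(1,\psi')$ defines a line subbundle $L'\subset E|_{C_q}$. We have $\varphi_q^*L'=L$, so $L'\cong\mathcal O(-m)$.

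The pullback of $E$ to $X_q$ has a canonical connection relative to $\mathbb P$. The second fundamental form of $L'$ is an $\mathcal O$-linear map
$$L'\to (E|_{C_q}/L')\otimes\Omega.$$
It is nonzero because $d\psi'\neq0$. Thus $H^0(C_q,\Omega(-\gamma))\ne0$.

By (2), the vanishing of $H^0(\mathcal O_{C_q}(-\gamma))$, and Serre duality on the plane curve $C_q$, this space is dual to the cokernel of
$$H^0(\mathcal O_{C_q}(qd-3+\gamma))^D\xrightarrow{(u_i^q)}H^0(\mathcal O_{C_q}(2qd-3+\gamma)).$$
The target is spanned by monomials. A monomial divisible by no $u_i^q$ has degree at most
$$(d-1)q+3(q-1)\le 2qd-3,$$
because $d\ge2$. So the cokernel is zero, a contradiction. ∎

## 3. From curves to hypersurfaces

**Proposition 3.1.** *Let $F$ be generic of degree $\delta\in\Sigma_n$. There is a constant $C_0$, independent of $a_1,\dots,a_n$, such that $\operatorname{top}(R/I)\le s/2+C_0$.*

*Proof.* The matrices of multiplication by $F$ on $S/J$ have entries in $\mathbb F_p[t_\alpha]$, and their ranks can only drop under specialization. So it suffices to find one form $F_0$ of degree $\delta$, possibly singular and over any field of characteristic $p$, that satisfies such a bound. We enlarge $K$ as needed.

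*Step 1: a module satisfying the bound.* Choose generic ternary forms $G_2,\dots,G_{n-1}$ of degrees $d_2,\dots,d_{n-1}\ge2$. Put $T_1=K[x_1]$ and $z_1=x_1$, and define
$$T_j=T_{j-1}[x_j,z_j]\big/\big(G_j(z_{j-1},x_j,z_j)\big)\qquad(2\le j\le n-1).$$
All variables have degree one. Up to a scalar, $G_j$ is monic in $z_j$. Hence $T_j$ is free of rank $d_2\cdots d_j$ over $K[x_1,\dots,x_j]$. Put
$$M_j=T_j/(x_1^{a_1},\dots,x_j^{a_j}),\qquad \lambda_j=\frac{a_1+\dots+a_j}2-1+\sum_{i=2}^j(d_i-2).$$
We claim that
$$\operatorname{top}(M_j/z_j^bM_j)\le\lambda_j+b/2\qquad\text{for every }b\ge1. \tag{3}$$
For $j=1$ this says that $\min(a_1,b)\le(a_1+b)/2$.

For the inductive step we use Jordan blocks, as in the Han–Monsky method [HM]. Write $z=z_{j-1}$, and decompose the finite length graded $K[z]$-module $M_{j-1}$ as
$$M_{j-1}\cong\bigoplus_\nu \big(K[z]/(z^{l_\nu})\big)(-e_\nu).$$
The inductive hypothesis with $b=l_\nu$ gives $e_\nu+l_\nu-1\le\lambda_{j-1}+l_\nu/2$, that is,
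$$e_\nu+l_\nu/2\le\lambda_{j-1}+1.$$
Tensoring the decomposition over $K[z]$ with $K[z,x_j,z_j]/(G_j,x_j^{a_j},z_j^b)$ gives
$$M_j/z_j^bM_j\cong\bigoplus_\nu\Big(K[z,x_j,z_j]\big/(G_j,z^{l_\nu},x_j^{a_j},z_j^b)\Big)(-e_\nu).$$
By Lemma 2.1, the top degree of the $\nu$-th summand is at most
$$e_\nu+\frac{l_\nu+a_j+b}2+d_j-3\le\lambda_j+\frac b2 .$$
This proves (3).

Make $T_{n-1}$ an $S$-module by letting $x_n$ act as $z_{n-1}$. Call a finitely generated graded $S$-module $M$ *good* if $\operatorname{top}(M/JM)-s/2$ is bounded above as $(a_1,\dots,a_n)$ varies. By (3) with $b=a_n$, the module $T_{n-1}$ is good.

Since $\delta\in\Sigma_n$, a direct sum of such modules gives a good module $T$ that is free of rank $\delta$ over $K[x_1,\dots,x_{n-1}]$. Let $\Phi$ be the matrix of $x_n$ on $T$, and put $F_0=\det(x_n\cdot\mathrm{id}-\Phi)$. This is a form of degree $\delta$. Since $x_n\cdot\mathrm{id}-\Phi$ presents $T$ over $S$, we have $\operatorname{Supp}T=V(F_0)$.

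*Step 2: the ring $S/(F_0)$ is good.* By right exactness of the tensor product, good modules are closed under shifts, quotients and extensions. Let $M'$ be a maximal good graded submodule of $S/(F_0)$, with quotient $M''$. If $M''\ne0$, then
$$\operatorname{Ass}\operatorname{Hom}_S(T,M'')=\operatorname{Supp}T\cap\operatorname{Ass}M''\neq\emptyset .$$
So there is a nonzero homogeneous map $T\to M''$. The preimage of its image in $S/(F_0)$ is good and strictly contains $M'$, a contradiction. Hence $S/(F_0)$ is good. ∎

## 4. From top degrees to tight closure

In this section $K$ is any field of characteristic $p$, the form $F$ is smooth, and the exponents are fixed. Put $A_q=S/J^{[q]}$. We assume that, for some $\varepsilon\ge0$,
$$\operatorname{top}(R/I^{[q]})\le(s/2+\varepsilon)q+O(1). \tag{H$_\varepsilon$}$$
Set
$$\theta=\min\{s/2-\varepsilon,\ s-\max a_i\},\qquad\kappa=\max\{2,\ n-\delta\}.$$
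Frobenius is faithfully flat on $S$. Thus, for any ideal $\mathfrak b\subset S$, the containment $g^q\in\mathfrak b^{[q]}$ implies $g\in\mathfrak b$.

**Lemma 4.1.** *We have $R_m\subset I^*$ for $m\ge s/2+\varepsilon$. If every $x_i^\delta$ occurs in $F$, the same holds for $m\ge s-\max a_i$.*

*Proof.* In the first case, (H$_\varepsilon$) shows that a fixed power of $x_1$ multiplies $R_{mq}$ into $I^{[q]}$ for all $q$. This power is nonzero in the domain $R$.

In the second case the same argument applies. If $a_1$ is maximal, then $F,x_2^{qa_2},\dots,x_n^{qa_n}$ is a regular sequence, and its quotient has top degree $(s-a_1)q+\delta-n$. ∎

**Lemma 4.2.** *For every $q\ge1$, the map $F:(A_q)_{j-\delta}\to(A_q)_j$ is injective if $j<(s/2-\varepsilon)q$.*

*Proof.* The algebra $A_q$ is Gorenstein with socle degree $sq-n$. So this map is dual to multiplication by $F$ into degree $sq-n-j+\delta$. By (H$_\varepsilon$), it is injective for $j<(s/2-\varepsilon)q-C_1$, where $C_1$ is independent of $q$.

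Now suppose that $Fg=0$ in $(A_q)_j$, with $j<(s/2-\varepsilon)q$. For a large power $r$ of $p$ we have $F^rg^r=0$ in $(A_{qr})_{jr}$ and $jr<(s/2-\varepsilon)qr-C_1$. Cancelling $F$ repeatedly gives $g^r=0$ in $A_{qr}$. Hence $g=0$ in $A_q$. ∎

**Lemma 4.3.** *Let $q\ge p$, $r\geq 1$ and $h\in(A_q)_j$. If $\mathfrak m^rh\subset FA_q$ and $j+r-1+\kappa<\theta q$, then $h\in FA_q$.*

*Proof.* By induction it suffices to treat $r=1$. Write $x_ih=Fh_i$ with $h_i$ of degree $j+1-\delta$. Then $F(x_lh_i-x_ih_l)=0$ in degree $j+2<\theta q$. Lemma 4.2 gives $x_lh_i=x_ih_l$.

Thus $(h_i)$ is a Koszul cycle for $x_1,\dots,x_n$. It represents an element of $\operatorname{Tor}^S_{n-1}(K,A_q)$ of degree $j+n-\delta<\theta q$. The Koszul resolution of $A_q$ shows that this Tor module lives in the degrees $(s-a_i)q\ge\theta q$. So the cycle is a boundary: there is an $h'$ with $h_i=x_ih'$ for all $i$.

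Consequently $h-Fh'$ lies in the socle of $A_q$. Its degree satisfies $j<sq/2\le sq-n$, so it is zero. ∎

The next proposition is the exclusion result. Differentiating a Frobenius relation is a familiar device; see for example [BhS]. Here Lemmas 4.2 and 4.3 allow us to iterate it.

**Proposition 4.4.** *Let $m<\theta$. Then $(I^*)_m=I_m$ in each of the following cases.*

- *(i) $p\nmid\delta$ and $m+n\delta/p\le\theta$.*
- *(ii) $F$ is generic, $K$ is separable over $\mathbb F_p(t_\alpha)$, $\delta\ge n-2$, and every $q\ge p$ satisfies $(\theta-m)q>1$ or $mq<\delta$.*

*Proof.* In a domain of finite type over a field of characteristic $p$, every nonzero element $u$ with regular localization $R_u$ has a power that is a test element [HH, Thm. 6.1]. We apply this to the $x_i$. In particular there is a homogeneous test element, so $I^*$ is homogeneous.

Let $f\in S_m$ represent an element of $I^*$. There is a fixed $r$ with $\mathfrak m^rf^q\subset FA_q$ for all $q$. Since $m<\theta$, Lemma 4.3 gives
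$$f^q\in FA_q\qquad\text{for }q\gg0. \tag{4}$$
So far we have used neither (i) nor (ii).

Choose the least $q$ with $f^q\in FA_q$. If $q=1$ we are done, so suppose that $q\ge p$. We show by induction that $f^q\in F^kA_q$ for $1\le k\le p$.

Suppose that $f^q=F^kh$ in $A_q$, where $1\le k<p$ and $\deg h=mq-k\delta$. Let $\partial$ be a derivation of $S$ that is homogeneous of degree $0$ or $-1$. It kills $p$-th powers, so it acts on $A_q$, and
$$0=\partial(f^q)=F^{k-1}\big(k\,\partial(F)h+F\,\partial(h)\big).$$
This equation has degree at most $mq<\theta q$. By Lemma 4.2 we may cancel $F^{k-1}$. Since $k$ is invertible, we obtain
$$\partial(F)\,h\in FA_q. \tag{5}$$

In case (i), take $\partial=\partial/\partial x_i$. By smoothness and Euler's identity, the partial derivatives of $F$ form a regular sequence. Their ideal therefore contains $\mathfrak m^{n(\delta-2)+1}$. Since $\kappa\le n$,
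$$\deg h+n(\delta-2)+\kappa<mq+n\delta\le\theta q .$$
So (5) and Lemma 4.3 give $h\in FA_q$.

In case (ii), the derivations $\partial/\partial t_\alpha$ extend to $K$ by separability. Let them act on the coefficients of polynomials. Since $\partial F/\partial t_\alpha=x^\alpha$, formula (5) gives $\mathfrak m^\delta h\subset FA_q$. If $mq<\delta$, then $h=0$. Otherwise, since $\kappa=2$,
$$\deg h+\delta-1+\kappa\le mq+1<\theta q,$$
and Lemma 4.3 again gives $h\in FA_q$.

This completes the induction. Hence
$$f^q\in J^{[q]}+(F^p)=\big(J^{[q/p]}+(F)\big)^{[p]}.$$
It follows that $f^{q/p}\in FA_{q/p}$, contradicting the minimality of $q$. ∎

## 5. Proof of Theorem A

Proposition 3.1, applied to the exponents $qa_1,\dots,qa_n$, gives (H$_0$). Thus $\theta=c$. Note also that $\delta\ge2^{n-2}\ge n-2$.

**Part 1.** Lemma 4.1 gives $R_{\ge c}\subset I^*$. Lemma 4.2 for $q=1$ and Gorenstein duality show that multiplication by $F$ maps onto $(A_1)_m$ for $m>s/2+\delta-n$.

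**Part 2.** Let $m<c$ be an integer, so that $c-m\ge1/2$. Case (b) follows from Proposition 4.4(i).

In case (a), we have $(c-m)q>1$ for $q\ge p$ unless $q=2$ and $c-m=1/2$. In that event the hypothesis gives $mq<s\le\delta$. So Proposition 4.4(ii) applies.

For case (c), fix $q$. Let $W\subset(A_q)_{mq}$ be the span of the $q$-th powers of the monomials of degree $m$. Then $\dim W\le N:=a_1\cdots a_n$. We claim that the map
$$W\oplus(A_q)_{mq-\delta}\to(A_q)_{mq},\qquad(w,h)\mapsto w+Fh \tag{6}$$
is injective. This is a rank condition defined over $\mathbb F_p$. It therefore suffices to verify it for one form of degree $\delta$ over some field.

Write $\delta=\delta_1+\dots+\delta_N$ with all $\delta_i\ge\max(3^{n-1},s)$. Starting from $k_0=\overline{\mathbb F}_p$, let $F_i$ be a form of degree $\delta_i$ whose coefficients are indeterminates over $k_{i-1}$. Let $k_i$ be an algebraic closure of the resulting rational function field.

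A nonzero element of $W$ defined over the perfect field $k_{i-1}$ has the form $f^q$, with $f\notin J$ of degree $m$. It cannot lie in $F_iA_q$. Otherwise case (a), applied over the rational function field, would give $f\in J+(F_i)$, which is impossible because $m<\delta_i$.

The space $W\cap F_1A_q\cap\dots\cap F_{i-1}A_q$ is defined over $k_{i-1}$. If it is nonzero, intersecting it with $F_iA_q$ therefore lowers its dimension. Hence $F'=F_1\cdots F_N$ satisfies $W\cap F'A_q=0$. Multiplication by $F'$ into degree $mq$ is injective, by Lemma 4.2 applied to each factor. So (6) is injective for $F'$, and thus for $F$.

Finally, let $f\in S_m$ represent an element of $I^*$. By (4) and the injectivity of (6), we have $f^q=0$ in $A_q$ for large $q$. Hence $f\in J$.

**Part 3.** Put $H_q(j)=\dim(A_q)_j$. By Lemma 4.2,
$$\dim(R/I^{[q]})_j=H_q(j)-H_q(j-\delta)\qquad\text{for }j<sq/2.$$
By Part 1, only a bounded number of further degrees contribute to the length. Each contributes at most $\dim R_j=O(q^{n-2})$. Telescoping gives
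$$\dim_K R/I^{[q]}=\sum_{sq/2-\delta\le j<sq/2}H_q(j)+O(q^{n-2}).$$
The sum has $\delta$ terms. By the Koszul resolution of $A_q$, each of them equals
$$\frac{q^{n-1}}{(n-1)!}\sum_U(-1)^{|U|}\Big(\frac s2-\sum_{i\in U}a_i\Big)_+^{n-1}+O(q^{n-2}).$$
Dividing by $q^{n-1}$ gives the formula. ∎

## 6. Proof of Theorem B

It suffices to treat characteristic $p>4n\delta$. The characteristic zero statement then follows by reduction modulo $p$, since nonmembership in $I$ persists in almost all closed fibres.

Put $b_i=\lceil pa_i/\delta\rceil$ and $\tau=\sum(b_i-1)$. Since $s\le2\delta-1$,
$$\tau<ps/\delta<2p-2.$$
Let $B=K[X_1,\dots,X_n]/(X_1^{b_1},\dots,X_n^{b_n})$ and $\ell=\sum X_i$. We first show that
$$\operatorname{top}(B/\ell B)\le\tau/2. \tag{7}$$
This is a known case of the weak Lefschetz property (see [LN]). We recall the $\mathfrak{sl}_2$ argument of Stanley and Watanabe.

Put $j=\lfloor\tau/2\rfloor+1<p$ and $e=\tau-j$. By duality, it suffices to show that $\ell$ is injective on $B_e$. Define
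$$\Lambda(X^\alpha)=\sum_i\alpha_i(b_i-\alpha_i)X^\alpha/X_i.$$
Then $[\ell,\Lambda]$ acts on $B_u$ as the scalar $2u-\tau$. If $g\in B_e$ and $\ell g=0$, it follows that
$$\ell\Lambda^kg=-k(\tau-2e+k-1)\Lambda^{k-1}g .$$
For $1\le k\le e+1$, both $k$ and $\tau-2e+k-1$ lie in $[1,j]$, so they are units. Since $\Lambda^{e+1}g=0$, descending induction gives $g=0$. This proves (7).

The ring $P=K[X]/(\ell)$ is a polynomial ring in $n-1$ variables. By (7), the ideal $\mathfrak b=(X_1^{b_1},\dots,X_n^{b_n})P$ contains all forms of degree greater than $\tau/2$. Counting exponents of monomials gives
$$\operatorname{top}(P/\mathfrak b^{[r]})\le r(\tau/2+n-1)$$
for every power $r$ of $p$.

Via $X_i\mapsto x_i^\delta$, the ring $R$ is generated as a $P$-module by monomials of degree less than $n\delta$. Also $\mathfrak b^{[q/p]}R\subset I^{[q]}$ for $q\ge p$. Therefore
$$\operatorname{top}(R/I^{[q]})\le\Big(\frac s2+\frac{(n-1)\delta}p\Big)q+n\delta .$$
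So (H$_{1/4}$) holds, with $\theta\ge c-1/4$. Lemma 4.1 gives $R_m\subset I^*$ for all integers $m\ge c$ other than $s/2$. If $m<c$, then
$$m+n\delta/p<c-1/4\le\theta,$$
and Proposition 4.4(i) gives $(I^*)_m=I_m$. ∎

## 7. Proof of Theorem C

Let $C=V(F)$, and let $E$ be the kernel of $(x^a,y^a,z^a):\mathcal O(-a)^3\to\mathcal O$ on $\mathbb P^2$. Then $c_1(E)=-3a$, $c_2(E)=3a^2$, and $H^0(E(k))=0$ for $k<2a$. The next lemma uses Bogomolov's method of elementary transformations.

**Lemma 7.1.** *In any characteristic, every line subbundle $L\subset E|_C$ satisfies $\deg L\le a^2-2a\delta$.*

*Proof.* The kernel $E'$ of $E\to E|_C/L$ is a rank two bundle on $\mathbb P^2$ with
$$c_1(E')=-3a-\delta,\qquad c_2(E')=3a^2-\deg L.$$
If the lemma fails, then $c_2(E')<2a(a+\delta)\le c_1(E')^2/4$. By Riemann–Roch,
$$\chi(\mathcal End\,E')=4+c_1(E')^2-4c_2(E')>4.$$
A stable bundle on $\mathbb P^2$ has $h^0(\mathcal End)=1$ and $h^2(\mathcal End)=0$. So $E'$ is not stable.

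Hence the least $k$ with $H^0(E'(k))\ne0$ satisfies $k\le(3a+\delta)/2$. Since $E'\subset E$, we also have $k\ge2a$. By minimality, a nonzero section of $E'(k)$ has a finite zero scheme, so $c_2(E'(k))\ge0$. Thus
$$c_2(E')\ge k(3a+\delta-k)\ge2a(a+\delta),$$
a contradiction. ∎

So $E|_C$ is semistable for $\delta\ge2a$. For $\delta=2a-1$ and $a\ge3$, its Harder–Narasimhan slopes divided by $\delta$ differ from $-3a/2$ by at most
$$\frac{a^2}{2a-1}-\frac a2=\frac a{4a-2}\le\frac3{10}. \tag{8}$$

**Part 1.** By [B1, Thm. 1.3], in characteristic zero $R_m\subset I^*$ if $m\delta\ge-\mu_{\min}(E|_C)$, and $(I^*)_m=I_m$ if $m\delta<-\mu_{\max}(E|_C)$. This proves $(*)$ in the semistable case. If $a$ is odd, every integer is at distance at least $1/2$ from $3a/2$. So (8) also proves $(*)$ for $\delta=2a-1$.

**Part 2.** Use the generators $g_1=x^a-z^a$, $g_2=y^a-z^a$, $g_3=z^a$ of $J$. The scheme $Z=V(g_1,g_2)$ consists of $a^2$ reduced points, and $g_3$ vanishes at none of them. For $\delta\ge a$, a general $F\in(g_1,g_2)_\delta$ defines a smooth curve $C$. Indeed, it is smooth away from $Z$ by Bertini's theorem, and smooth along $Z$ because $z^{\delta-a}g_1$ is.

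Let $m=\lceil3a/2\rceil$. Projection to the third coordinate gives a line bundle quotient
$$E(m)|_C\to M=\mathcal O_C(m-a)(-Z),\qquad\deg M=\lceil a/2\rceil\delta-a^2 .$$
This degree is negative for $\delta<\delta_0$. By [B1, Prop. 3.3(ii)], a form $f$ of degree $m$ lies outside $I^*$ if its connecting class in $H^1(C,E(m))$ has nonzero image in $H^1(C,M)$.

That image is the connecting class of $f|_Z$ for the sequence
$$0\to M\to\mathcal O_C(m-a)\xrightarrow{g_3}\mathcal O_Z(m)\to0 .$$
It vanishes exactly when $f-hg_3$ vanishes on $Z$ for some form $h$. Since $(g_1,g_2)$ is saturated, this means $f\in J$. But $m\le3a-3=\operatorname{top}(S/J)$, so some form of degree $m$ is not in $J$. Thus $R_m\not\subset I^*$, and $(*)$ fails.

**Part 3.** Let $V_q$ be the pullback of $E|_C$ by the $q$-th power Frobenius. We claim that
$$\mu_{\min}(V_q)\ge-(3a/2+3/10)\,q\delta\qquad\text{for all }q.$$
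This is clear when $V_q$ is semistable. It suffices to check the first $q$ for which $V_q$ is unstable, because its Harder–Narasimhan sequence $0\to L\to V_q\to M\to0$ pulls back to those of all later $V_{q'}$.

If this $q$ equals $1$, use (8). If $q\ge p$, then $L$ is not preserved by the Cartier connection, since otherwise it would descend and destabilize $V_{q/p}$. So there is a nonzero map $L\to M\otimes\omega_C$. Hence $\deg L-\deg M\le\delta(\delta-3)$, and the claim follows from $p>15\delta$.

By Serre duality, $H^1(C,V_q(j))=0$ for $j>(3a/2+3/10)q+\delta-3$. Thus (H$_{3/10}$) holds. Lemma 4.1 handles all integers $m>3a/2$. If $m<3a/2$, then
$$m+3\delta/p<3a/2-1/2+1/5=\theta,$$
and Proposition 4.4(i) applies. ∎
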